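\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\Car}{\mathbf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Quiver correspondences and relativistic Toda chains}
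\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every quiver, the Poincar\'e polynomials of the split parabolic quiver varieties of Gonz\'alez--Gorsky--Simental are the coefficients of commuting $q$-difference operators. For Dynkin quivers these are the Hamiltonians of the quantum relativistic Toda chain. The Hamiltonian of any irreducible representation is given by interior cohomology, so its coefficients are positive, symmetric and unimodal. Folding gives a formula in the remaining types. We also compute the Betti numbers of these varieties, and construct Hamiltonians for the closed chains of all simply laced types from compactified Jacobians.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relativistic Toda chains}

The quantum relativistic Toda chain of a simple Lie algebra is a commutative algebra of difference operators, with one operator for each finite-dimensional representation. It was found by Ruijsenaars \cite{Ru} in type $A$ and by Etingof and Sevostyanov \cite{Et,Se} in general. In simply laced types it governs the quantum $K$-theory of the flag variety \cite{GL,BF}. The operators come from central elements of a quantum group, and this construction says little about their coefficients. We show that the coefficients are given by the cohomology of smooth correspondences between quiver varieties.

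Let $Q$ be a finite quiver, possibly with loops, with vertex set $Q_0$. Its Cartan matrix is $\Car_{vw}=2\delta_{vw}-|Q_1(v,w)|-|Q_1(w,v)|$. Fix a lattice $\Lambda$ with linearly independent elements $\alpha_v$ and homomorphisms $\mu\mapsto\mu_v\in\Z$ such that $(\alpha_w)_v=\Car_{vw}$. For Dynkin quivers we take the weight lattice. For $k\in\Z^{Q_0}$ write $\alpha(k)=\sum k_v\alpha_v$ and $\mu\cdot k=\sum\mu_vk_v$.

Put $q=t^2$, $[n]=(t^n-t^{-n})/(t-t^{-1})$ and $\qb pm=\prod_{a=1}^m[p-a+1]/[a]$. Here $p$ may be negative. For vectors, $\qb pm$ and $(q;q)_m$ denote the products over all coordinates.

Let $\CD$ be the $\Q(t)$-algebra generated by commuting variables $y_v$ and by the group of shifts $T^\mu$, $\mu\in\Lambda$, with $T^\mu y^k=q^{\mu\cdot k}y^kT^\mu$. It has the basis $X(\mu,k)=t^{\mu\cdot k}y^kT^\mu$, $k\ge0$, and
\begin{equation}\label{eq:torus}
X(\mu,k)X(\nu,l)=t^{\mu\cdot l-\nu\cdot k}X(\mu+\nu,k+l).
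\end{equation}
It acts on power series in $y$, with spectral parameter $z$, by $T^\mu y^\beta=q^{\mu\cdot\beta}z^\mu y^\beta$. Define $\Psi=\sum_{\beta\ge0}J_\beta\,(-ty)^\beta$ by $J_0=1$ and the \emph{fermionic recursion}
\begin{equation}\label{eq:fermionic}
J_\beta=\sum_{0\le\gamma\le\beta}\frac{t^{\gamma\cdot\Car\gamma}z^{\alpha(\gamma)}}{(q;q)_{\beta-\gamma}}\,J_\gamma .
\end{equation}
Equivalently, $\Psi$ is fixed by the \emph{evolution operator} $B=\prod_vE(y_v)^{-1}\,G$, where
\[
E(Y)=(-tY;q)_\infty=\sum_{n\ge0}\frac{t^{n^2}Y^n}{(q;q)_n},\qquad Gy^\beta=t^{\beta\cdot\Car\beta}z^{\alpha(\beta)}y^\beta .
\]
We call an operator \emph{conserved} if it commutes with $B$.

For Dynkin $Q$, it is proved in \cite[Section 3]{FFJMM} that $\Psi$ is the Whittaker function of Etingof and Sevostyanov. Thus the \emph{Toda Hamiltonian} of a representation $V$ is an element of $\CD$ that acts on $\Psi$ by the character $\ch V(z)$. This property determines it, see Lemma \ref{lem:eigen}.

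\subsection{Split parabolic quiver varieties}

Let $\lambda\in\Lambda$ be dominant, that is, $f=(\lambda_v)\ge0$. Let $\M(d)$ be the Nakajima quiver variety with dimension vector $d$ and framing $f$. Gonz\'alez, Gorsky and Simental \cite{GGS} introduced the \emph{split parabolic quiver variety}
\[
Z(d,k)=\M_Q(d,d-k;f)\subset\M(d)\times\M(d-k).
\]
It parametrizes a point $D\in\M(d)$ together with a graded subspace $K\subset D$ of dimension $k$ killed by all arrows. They proved that it is smooth, and used it to resolve the quiver Brill--Noether loci.

For a smooth equidimensional variety $Z$, let $H^i_!(Z)$ be the image of $H^i_c(Z,\Q)\to H^i(Z,\Q)$, called the interior cohomology. Put
\[
P(Z)=\sum_i\dim H^i_c(Z)\,t^{i-\dim Z},\qquad P_!(Z)=\sum_i\dim H^i_!(Z)\,t^{i-\dim Z},
\]
and define
\begin{align*}
H_\lambda&=\sum_{d,k}P(Z(d,k))\,X(\lambda-\alpha(d),k),\\
H^!_\lambda&=\sum_{d,k}P_!(Z(d,k))\,X(\lambda-\alpha(d),k).
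\end{align*}
These sums are finite for Dynkin quivers. In general they lie in a completion of $\CD$, described in Section \ref{sec:conserved}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Q$ be any quiver.

a) The operators $H_\lambda$ and $H^!_\lambda$, for all dominant $\lambda$, are conserved and commute with each other. Moreover,
\[
H_\lambda\Psi=\Big(\sum_dP(\M(d))\,z^{\lambda-\alpha(d)}\Big)\Psi .
\]

b) If $Q$ has no loops, then $H^!_\lambda\Psi=\ch V_\lambda(z)\,\Psi$, where $V_\lambda$ is the irreducible module of highest weight $\lambda$ over the Kac--Moody algebra of $Q$.

c) If $Q$ is Dynkin, then $H^!_\lambda$ is the Toda Hamiltonian of $V_\lambda$.
\end{theorem}

Theorem \ref{thm:folding} extends (b) and (c) to all symmetrizable types, with dimensions replaced by traces of a diagram automorphism.

\begin{remark}
In type $A$ and at $q=1$, Williams \cite{Wi2} identified the fundamental Hamiltonians with cluster characters. Formulas in classical types appear in \cite{GT,DK,Li}. For signed formulas in simply laced types see \cite{LNOS}, and for explicit Toda relations in quantum $K$-theory see \cite{QK}. The operator $B$ is the time evolution of the quantum $Q$-system, also called the Dehn twist operator \cite{DK,SS}. Framed quivers were proposed as models for these Hamiltonians in \cite{CN,Ci}, where examples are computed.
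\end{remark}

A \emph{height function} is a map $h:Q_0\to\Z$ with $|h_v-h_w|\le1$ for adjacent vertices. To each $h$ we attach smooth varieties $Z^h(d,k)$ and operators $H^h_\lambda$, $H^{!,h}_\lambda$, so that $h=0$ gives the ones above. Changing $h$ conjugates the operators by explicit products of the series $E$, that is, by quantum cluster mutations (Theorem \ref{thm:mutation}).

\begin{theorem}\label{thm:positive}
For all $Q$, $\lambda$ and $h$, each coefficient of $H^{!,h}_\lambda$ in the basis $X(\mu,k)$ is a sum of quantum integers $[n]$ with $n>0$. In particular, this holds for the Toda Hamiltonian of every representation of a simply laced simple Lie algebra.
\end{theorem}

\begin{remark}
In physics the Toda Hamiltonians are the Wilson lines of pure $\mathcal N=2$ gauge theory, and their coefficients count framed BPS states. Theorem \ref{thm:positive} is the property predicted by the strong positivity conjecture of Gaiotto--Moore--Neitzke \cite{GMN}, for these lines and for the chambers given by height functions.
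\end{remark}

Conversely, the conservation law determines the Betti numbers of the varieties of \cite{GGS}.

\begin{theorem}\label{thm:betti}
The varieties $Z^h(d,k)$ have no odd rational cohomology, and
\[
P(Z(d,k))=\sum_{k=k^1\ge k^2\ge\cdots}P(\M(d^\infty))\prod_{a\ge1}\qb{f-\Car d^a}{k^a-k^{a+1}},\qquad d^a=d-k^1-\dots-k^a .
\]
The sum is over sequences that are eventually zero. The same formula holds for $P_!$.
\end{theorem}

The polynomials $P(\M(d))$ are known by \cite{Ha}. For quivers without loops, $P_!(\M(d))$ is a weight multiplicity of $V_\lambda$. So Theorem \ref{thm:betti} also gives a closed formula for the Toda Hamiltonians.

\subsection{Closed chains}

Now let $Q$ be the McKay quiver of a nontrivial finite group $\Gamma\subset\mathrm{SL}_2(\C)$, with vertices $0,\dots,n$ and null root $\delta$. For the closed chain we let $\Lambda$ be the weight lattice of the \emph{finite} root system, with $\alpha_0$ the lowest root and $\mu_v=(\mu,\alpha_v)$. The $\alpha_v$ are now dependent, since $\alpha(\delta)=0$. The algebra $\CD$ and the operator $B$ are defined as before, and $y^\delta$ is central.

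For $i=1,\dots,n$ we choose a curve germ transversal to the $i$-th exceptional curve in the resolution of $\C^2/\Gamma$. In Section \ref{sec:closed} we define $\widehat H_i\in\CD$ as the generating function of the weight polynomials of its nested equivariant compactified Jacobians.

\begin{theorem}\label{thm:closed}
The operators $\widehat H_1,\dots,\widehat H_n$ are conserved, commute, and are algebraically independent over $\Q(t)[y^\delta]$. At $y_0=0$ they generate the algebra of Toda Hamiltonians of the Dynkin quiver. Every conserved element of $\CD$ lies in $\Q(t)[\widehat H_1,\dots,\widehat H_n][[y^\delta]]$.
\end{theorem}

\begin{remark}
Closed chains were constructed from quantum affine algebras in \cite{Et}, and classically from affine double Bruhat cells in \cite{Wi1}. They are described by dimer models in type $A$ \cite{GK} and in type $D$ \cite{LL}. The formula behind Theorem \ref{thm:closed} is the same in all simply laced types, including $E_8$.
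\end{remark}

\subsection{Organization of the paper}

In Section \ref{sec:geometry} we define the varieties $Z^h(d,k)$, relate them by two projections with Grassmannian fibers, and prove Theorem \ref{thm:betti}. We also extend the $m$-stability of Nakajima--Yoshioka to all quivers, in response to a question in \cite{GGS}. In Section \ref{sec:toda} we prove Theorems \ref{thm:main} and \ref{thm:positive}, treat folding, and give examples. Section \ref{sec:closed} contains the proof of Theorem \ref{thm:closed}.

\subsection{Future work}

We do not prove positivity in the cluster chambers that do not come from height functions, nor for the operators $\widehat H_i$. We expect the $\widehat H_i$ to generate the same algebra as the affine operators of \cite{Et}, but we do not make this comparison here.

\section{Split parabolic quiver varieties}\label{sec:geometry}

\subsection{Quiver varieties}

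We recall some standard facts, see \cite{Gi,Na}. Each arrow $e$ of the double of $Q$ has an opposite $e^*$. Put $\epsilon(e)=1$ for the arrows of $Q$ and $\epsilon(e)=-1$ for the others. Fix spaces $F_v$ of dimension $f_v$. A point of $\M(d)$ is a graded space $D$ of dimension $d$ with maps $x_e:D_v\to D_w$ for $e:v\to w$, and maps $i_v:F_v\to D_v$, $j_v:D_v\to F_v$, up to change of basis in $D$. We require
\begin{equation}\label{eq:moment}
\sum_{e\text{ ending at }v}\epsilon(e)x_ex_{e^*}+i_vj_v=0\qquad\text{for all }v,
\end{equation}
and the stability condition that $\Imm i$ generates $D$ under the $x_e$.

There is a projective map from $\M(d)$ to the affine quiver variety $\M_0(d)$. The functions on $\M_0(d)$ are generated by traces along cycles and by the entries of the maps $jx_{e_1}\cdots x_{e_m}i$ \cite{Lu2}. So adding a zero representation gives closed embeddings $\M_0(d)\subset\M_0(d')$ for $d\le d'$. We write $\M_0$ for $\M_0(d')$ with $d'$ large enough. Rescaling $x,i,j$ contracts $\M_0$ to a point $0$.

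\subsection{Smoothness and dimension}

\begin{definition}
Let $h$ be a height function. The variety $Z^h(d,k)$ parametrizes pairs of a point $D\in\M(d)$ and a graded subspace $K\subset D$ of dimension $k$ such that $j(K)=0$ and, for each arrow $e:v\to w$ of the double quiver,
\[
x_e(K_v)\subset K_w\ \text{ if }h_v>h_w,\qquad x_e(K_v)=0\ \text{ if }h_v\le h_w .
\]
\end{definition}

This variety is closed in a Grassmannian bundle over $\M(d)$, so it is projective over $\M_0$. For constant $h$ it is $Z(d,k)$.

\begin{remark}
Along an edge with $h_v\ne h_w$, one arrow preserves $K$ and the other kills it. This condition also appears in the parabolic flag Hilbert schemes of \cite{CGM}.
\end{remark}

\begin{proposition}\label{prop:smooth}
If nonempty, $Z^h(d,k)$ is smooth of pure dimension
\[
\Delta^h(d,k)=2f\cdot d-d\cdot\Car d-k\cdot(f-\Car d)-k\cdot k-\sum_{h_v>h_w}\Car_{vw}k_vk_w .
\]
\end{proposition}

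\begin{proof}
We adapt the proof given in \cite{GGS} for constant $h$. Fix $K\subset D$ and let $\pi:D\to\widehat D=D/K$. Let $L$ be the vector space of triples $(x,i,j)$ satisfying the conditions on $K$. Each $x_e$ induces a map $\widehat x_e$ on $\widehat D$. One of $x_e,x_{e^*}$ kills $K$, so the left side of \eqref{eq:moment} defines a map $L\to\bigoplus_v\Hom(\widehat D_v,D_v)$.

We claim that this map is a submersion at stable points. Suppose that $\rho\in\bigoplus_v\Hom(D_v,\widehat D_v)$ is orthogonal to the image of the differential under the trace pairing. Varying $j_v$ gives $\rho_vi_v=0$. For $e:v\to w$, varying $x_{e^*}$ by a map that factors through $\pi$ gives $\rho_wx_e=\widehat x_e\rho_v$. So $\ker\rho$ contains $\Imm i$ and is preserved by all $x_e$. By stability $\rho=0$.

Hence the stable solutions in $L$ form a smooth variety of codimension $d\cdot(d-k)$. It is a principal bundle over $Z^h(d,k)$ for the stabilizer of $K$, which has dimension $d\cdot d-k\cdot(d-k)$. The formula now follows from
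\[
\dim L=f\cdot(2d-k)+(d-k)\cdot(2-\Car)d-\sum_{h_v>h_w}\Car_{vw}k_vk_w.\qedhere
\]
\end{proof}

\subsection{Weight polynomials}

The weight polynomial of a variety $Y$ is
\[
w(Y)=\sum_{i,m}(-1)^{i+m}\dim\mathrm{gr}^W_mH^i_c(Y)\,t^m .
\]
For a morphism $g:Y\to\M_0$ we define a second polynomial $w_0(Y)$ using mixed Hodge modules \cite{Sai}. Expand the class of $g_!\Q_Y$ in simple objects and discard those not supported at $0$. Then replace each Hodge structure of weight $m$ and dimension $b$ by $b(-t)^m$.

Both $w$ and $w_0$ are additive over stratifications. Both are multiplied by $t^{l(r-l)}\qb rl$ when $Y$ is replaced by a Zariski locally trivial $\Gr(l,r)$-bundle over $Y$.

\begin{lemma}\label{lem:pure}
Let $Z=Z^h(d,k)$ and $\Delta=\Delta^h(d,k)$. Then $P(Z)=t^{-\Delta}w(Z)$ and $P_!(Z)=t^{-\Delta}w_0(Z)$. Moreover, $P_!(Z)$ is a sum of quantum integers $[n]$ with $n>0$.
\end{lemma}

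\begin{proof}
Let $g:Z\to\M_0$ and $\iota:\{0\}\to\M_0$. The complex $g_*\Q$ is pure and equivariant for the contracting action of $\C^\times$. Hence $H^*_c(Z)=H^*(\iota^!g_*\Q)$ and $H^*(Z)=H^*(\iota^*g_*\Q)$. Compactly supported cohomology does not raise weights and $\iota^!$ does not lower them. So $H^i_c(Z)$ is pure of weight $i$, which proves the first formula.

By the decomposition theorem, $g_*\Q=\bigoplus_i\iota_*V^i[-i]\oplus\mathcal F$. Here $V^i$ is pure of weight $i$, and $\mathcal F$ is a sum of shifts of simple perverse sheaves not supported at $0$. Thus $w_0(Z)=\sum\dim V^i\,t^i$. For each such simple sheaf, $\iota^!$ lies in positive degrees and $\iota^*$ in negative degrees, so the map $\iota^!\mathcal F\to\iota^*\mathcal F$ is zero. Therefore $H^i_!(Z)\cong V^i$, which proves the second formula. By the relative hard Lefschetz theorem, $\bigoplus V^i$ is an $\mathfrak{sl}_2$-module in which $V^i$ has weight $i-\Delta$. Its character is $P_!(Z)$.
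\end{proof}

\subsection{The two projections}\label{sec:flips}

A \emph{move} consists of a height function $h$ and a subset $J\subset Q_0$ on which $h$ is constant, such that $h'=h-1_J$ is again a height function. Then every neighbor $w$ of a vertex $v\in J$ has $h_w\in\{h_v,h_v-1\}$. Every height function $h$ is obtained from a constant one by moves: pass from $\max(h,m)$ to $\max(h,m-1)$ for decreasing $m$.

Fix a move, and fix $d$ and $k$ with $k_v=0$ for $v\in J$. Put $Y=Z^h(d,k)=Z^{h'}(d,k)$. For $(D,K)\in Y$, $v\in J$ and $e:v\to w$, let $D^e=D_w/K_w$ if $h_w<h_v$, and $D^e=D_w$ otherwise. Since $K_v=0$, the map $x_{e^*}$ kills $K_w$. So we have maps
\[
D_v\xrightarrow{\ \sigma_v\ }\Xi_v=F_v\oplus\bigoplus_{e:v\to w}D^e\xrightarrow{\ \tau_v\ }D_v,\qquad
\sigma_v=(j_v,x_e),\quad\tau_v=(i_v,\epsilon(e^*)x_{e^*}).
\]
We have $\tau_v\sigma_v=0$ by \eqref{eq:moment}, and $\tau_v$ is surjective by stability. Put
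\begin{equation}\label{eq:p}
p_v=\dim\Xi_v-2d_v=(f-\Car d)_v+\sum_w\Car_{vw}(h_v-h_w)k_w .
\end{equation}
Let $Y_r\subset Y$ be the locus where $\dim\ker\sigma_v=r_v$ for all $v\in J$. On $Y_r$ the spaces $\ker\sigma_v$ and $\ker\tau_v/\Imm\sigma_v$ form vector bundles of ranks $r_v$ and $r_v+p_v$.

\begin{lemma}\label{lem:flip}
Let $l\ge0$ be supported on $J$. There are morphisms over $\M_0$
\[
Z^h(d,k+l)\longrightarrow Y\longleftarrow Z^{h'}(d+l,k+l).
\]
Over $Y_r$ they are Zariski locally trivial, with fibers $\prod_{v\in J}\Gr(l_v,r_v)$ and $\prod_{v\in J}\Gr(l_v,r_v+p_v)$ respectively.
\end{lemma}

\begin{proof}
The first map replaces $K_v$ by $0$ for $v\in J$. This is allowed because, for the height function $h$, every arrow ending in $J$ kills $K$. The conditions on the forgotten subspaces say exactly that $K_v\subset\ker\sigma_v$.

Now let $(D',K')\in Z^{h'}(d+l,k+l)$. For the height function $h'$, every arrow starting in $J$ kills $K'$. So $D=D'/\bigoplus_{v\in J}K'_v$ is a stable representation with the same image in $\M_0$. Together with the image $K$ of $K'$ it gives a point of $Y$. For $v\in J$, the map $i'_v$ and the arrows ending at $v$ define a lift $\tau'_v:\Xi_v\to D'_v$ of $\tau_v$. It is surjective by stability, and $\tau'_v\sigma_v=0$ by \eqref{eq:moment}. Hence $N_v=\ker\tau'_v$ satisfies
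\[
\Imm\sigma_v\subset N_v\subset\ker\tau_v,\qquad\dim(\ker\tau_v/N_v)=l_v .
\]

Conversely, take $(D,K)\in Y$ and such subspaces $N_v$. Put $D'_v=\Xi_v/N_v$ and $K'_v=\ker\tau_v/N_v$ for $v\in J$, and keep the spaces at the other vertices. Define $i'_v$ and the arrows ending at $v\in J$ through $\Xi_v\to D'_v$, with the same signs as in $\tau_v$. Define $j'_v$ and the arrows starting at $v\in J$ by first applying $D'_v\to D_v$. Equation \eqref{eq:moment} is unchanged outside $J$, and at $v\in J$ it is the inclusion $\Imm\sigma_v\subset N_v$.

We check the conditions on $K'$. The arrows starting in $J$ kill it. Consider an arrow from $w\notin J$ to $v\in J$. If $h_w<h_v$, it kills $K_w$ by the definition of $\Xi_v$. If $h_w=h_v$, then $h'_w>h'_v$, and the arrow maps $K_w$ into $K'_v$ as required.

Finally, the subrepresentation generated by $\Imm i'$ surjects onto $D$. So it contains $D'_w$ for $w\notin J$, and the image of $\Xi_v$ for $v\in J$. Thus $D'$ is stable. The two constructions are mutually inverse and work in families over $Y_r$.
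\end{proof}

\begin{remark}
For constant $h$ and $J=Q_0$ these are the projections $p_-$ and $p_+$ of \cite{GGS}. They go back to \cite{Na} for one vertex, and to \cite{NY2,BCJ} for the Jordan quiver.
\end{remark}

\begin{proposition}\label{prop:recursion}
With $p$ as in \eqref{eq:p}, we have
\[
P\big(Z^{h'}(d+l,k+l)\big)=\sum_{0\le m\le l}\qb pm\,P\big(Z^h(d,k+l-m)\big),
\]
and the same identity holds for $P_!$.
\end{proposition}

\begin{proof}
Put $\Delta=\Delta^h(d,k)$. Proposition \ref{prop:smooth} gives
\begin{equation}\label{eq:dims}
\begin{aligned}
\Delta^h(d,k+l)&=\Delta-l\cdot(p+l),\\
\Delta^{h'}(d+l,k+l)&=\Delta+l\cdot(p-l).
\end{aligned}
\end{equation}
By Lemmas \ref{lem:pure} and \ref{lem:flip} we get
\begin{align*}
P\big(Z^h(d,k+l)\big)&=t^{-\Delta}\sum_rw(Y_r)\,t^{l\cdot(r+p)}\qb rl,\\
P\big(Z^{h'}(d+l,k+l)\big)&=t^{-\Delta}\sum_rw(Y_r)\,t^{l\cdot r}\qb{r+p}l .
\end{align*}
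The same formulas hold with $P_!$ and $w_0$ in place of $P$ and $w$. It remains to apply the $q$-Vandermonde identity, which is valid for $p$ of either sign:
\[
t^{l\cdot r}\qb{r+p}l=\sum_m\qb pm\,t^{(l-m)\cdot(r+p)}\qb r{l-m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
For constant $h$ and $J=Q_0$, Proposition \ref{prop:recursion} reads
\[
P(Z(d,k))=\sum_{k'\le k}\qb{f-\Car(d-k)}{k-k'}P(Z(d-k,k')).
\]
Iterating gives the formula, since $Z(d,0)=\M(d)$. The same applies to $P_!$.

The varieties $\M(d)$ have no odd cohomology \cite{MN}. We have $\qb pm\in t^{m\cdot(p-m)}\Z[t^{\pm2}]$, and
\[
m\cdot(p-m)+(l-m)\cdot(p+l-m)\equiv l\cdot(p-l)\pmod2 .
\]
By \eqref{eq:dims}, the recursion therefore preserves the property $t^{\dim Z}P(Z)\in\Z[t^{\pm2}]$. This proves the vanishing for constant $h$ by induction on $d$, and then for all $h$ by applying moves.
\end{proof}

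\subsection{Stability conditions}

It was suggested in \cite{GGS} to extend the stability conditions of \cite{NY1} from the Jordan quiver to all quivers. We do this for the $m$-stability conditions. This subsection is not used later.

Consider graded spaces $D,\widehat D$ of dimensions $d,\widehat d$, with arbitrary maps $\pi_v:D_v\to\widehat D_v$, $x_e:\widehat D_v\to D_w$, $i_v:F_v\to D_v$ and $j_v:\widehat D_v\to F_v$, such that $\sum\epsilon(e)x_e\pi x_{e^*}+ij=0$. Fix $\zeta,\widehat\zeta\in\mathbb R^{Q_0}$. We call these data \emph{stable} if the following holds for every pair of graded subspaces $(S,\widehat S)$ preserved by $\pi$ and the $x_e$:
\begin{itemize}
\item if the pair is nonzero and $j(\widehat S)=0$, then $\zeta\cdot\dim S+\widehat\zeta\cdot\dim\widehat S<0$;
\item if the pair is proper and $\Imm i\subset S$, then $\zeta\cdot\mathrm{codim}\,S+\widehat\zeta\cdot\mathrm{codim}\,\widehat S>0$.
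\end{itemize}
Put $\zeta_{-1}=-\zeta$, $\zeta_0=\widehat\zeta$, $d_{-1}=\widehat d$, $d_0=d$, and define vectors
\[
\zeta_{a+1}=(2-\Car)\zeta_a-\zeta_{a-1},\qquad d_{a+1}=f+(2-\Car)d_a-d_{a-1}.
\]

\begin{proposition}
Suppose that $\zeta_{-1},\dots,\zeta_{m-1}$ have positive coordinates and $\zeta_m$ has negative coordinates. Then the moduli space of stable data is the smooth variety $Z(d_m,d_m-d_{m-1})$.
\end{proposition}

\begin{proof}
For $m=0$, stability says that $\Imm i$ generates $(D,\widehat D)$. Then $\pi$ is surjective, and we take $K=\ker\pi$.

For $m>0$ we use a reflection functor. Put $\Xi_v=F_v\oplus\bigoplus_{e:v\to w}D_w$. Since $\widehat\zeta>0$, stability forces $\sigma=(j,x):\widehat D\to\Xi$ to be injective. Let $D'$ be its cokernel. The pair $(D',D)$ carries data of the same kind: $i'$ and $x'$ come from $\Xi\to D'$, the map $\pi'$ is induced by $(i,\epsilon\, x\pi):\Xi\to D$, and $j'=j\pi$. This is an equivalence between data with $\sigma$ injective and data with $\Xi\to D'$ surjective. Its inverse takes the kernel.

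Give the new data the parameters $(-\zeta_0,\zeta_1)$, for which stability forces this surjectivity. Given $S\subset D$, let $\Xi(S)\subset\Xi$ be the sum of the $S_w$, together with $F$ when we test the second inequality. By the signs of the parameters, it suffices to test the largest companion $\widehat S=\sigma^{-1}\Xi(S)$ in the old data, and the smallest companion $S'=\Imm(\Xi(S)\to D')$ in the new data. The exact sequence $0\to\widehat S\to\Xi(S)\to S'\to0$ shows that the two tests agree. The result follows by induction on $m$.
\end{proof}

\section{Toda Hamiltonians}\label{sec:toda}

\subsection{Conserved operators}\label{sec:conserved}

Let $\mathcal R$ be the ring of series $\sum c_\mu z^\mu$ over $\Q(t)$ supported in a finite union of sets $\nu-\alpha(\Z_{\ge0}^{Q_0})$. The completion $\widehat\CD$ consists of the sums $A=\sum_{k\ge0}y^kA_k(T)$ with $A_k\in\mathcal R$. It acts $\mathcal R$-linearly on $\mathcal R[[y]]$, and so does $B$. We call $A_0$ the \emph{symbol} of $A$.

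The $q$-binomial theorem says that
\begin{equation}\label{eq:binomial}
\frac{E(Y)}{E(q^pY)}=\sum_{m\ge0}t^{pm}\qb pmY^m\qquad(p\in\Z).
\end{equation}
Together with \eqref{eq:torus}, it shows that conjugation by $\prod_vE(y_v)$ sends $X(\mu,k)$ to $\sum_m\qb\mu mX(\mu,k+m)$. We also have $GX(\mu,k)G^{-1}=X(\mu+\alpha(k),k)$. Therefore $A=\sum A(\mu,k)X(\mu,k)$ is conserved if and only if
\begin{equation}\label{eq:conserved}
A(\mu-\alpha(l),l)=\sum_{0\le m\le l}\qb\mu mA(\mu,l-m)\qquad\text{for all }\mu\text{ and }l .
\end{equation}

\begin{lemma}\label{lem:eigen}
a) If $A\in\widehat\CD$ and $A\Psi=0$, then $A=0$.

b) If $A$ is conserved, then $A\Psi=A_0(z)\Psi$. Any two conserved operators commute.
\end{lemma}

\begin{proof}
If $k$ is minimal with $A_k\ne0$, then the coefficient of $y^k$ in $A\Psi$ is $A_k(z)$. This proves (a).

For $\beta\ne0$ the element $1-t^{\beta\cdot\Car\beta}z^{\alpha(\beta)}$ is invertible in $\mathcal R$. So $\Psi$ is well defined, and a vector fixed by $B$ is determined by its constant term. If $A$ is conserved, then $A\Psi$ is fixed by $B$ and has constant term $A_0(z)$. Thus $A\Psi=A_0(z)\Psi$. The commutator of two conserved operators kills $\Psi$, so it vanishes by (a).
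\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\mu=\lambda-\alpha(d)$ we have $\mu_v=(f-\Car d)_v$. So Proposition \ref{prop:recursion}, for constant $h$ and $J=Q_0$, is exactly equation \eqref{eq:conserved} for $H_\lambda$ and $H^!_\lambda$. Part (a) now follows from Lemma \ref{lem:eigen}.

If $Q$ has no loops, the map $\M(d)\to\M_0$ is semismall \cite[Section 7]{Gi}. In the proof of Lemma \ref{lem:pure} we then have $V^i=0$ for $i\ne\dim\M(d)$. The remaining space has a basis indexed by the components of the Lagrangian fiber over $0$. By Nakajima's theorem \cite[Theorem 10.2]{Na}, their number is the multiplicity of the weight $\lambda-\alpha(d)$ in $V_\lambda$. So the symbol of $H^!_\lambda$ is $\ch V_\lambda$, which proves (b). Part (c) follows from (b) and Lemma \ref{lem:eigen}(a).
\end{proof}

For a height function $h$, put $hk=(h_vk_v)$ and
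\[
H^h_\lambda=\sum_{d,k}P(Z^h(d,k))\,X\big(\lambda-\alpha(d+hk),k\big).
\]
Define $H^{!,h}_\lambda$ in the same way with $P_!$. Different pairs $(d,k)$ give different monomials, so Theorem \ref{thm:positive} follows from Lemma \ref{lem:pure}. The next result relates these operators to each other.

\begin{theorem}\label{thm:mutation}
For a move $(h,J)$, put $Y_v=X(-h_v\alpha_v,1_v)$ and $E_J=\prod_{v\in J}E(Y_v)$. Then
\[
H^{h'}_\lambda=E_JH^h_\lambda E_J^{-1},\qquad H^{!,h'}_\lambda=E_JH^{!,h}_\lambda E_J^{-1}.
\]
In particular, for each $h$ these operators form a commuting family conjugate to the one in Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
The $Y_v$ commute because $h$ is constant on $J$. Take $d,k,p$ as in Section \ref{sec:flips}. For $l$ supported on $J$ put $X_l=X(\lambda-\alpha(d+h(k+l)),k+l)$. By \eqref{eq:torus} and \eqref{eq:p} we have $X_lY_v=q^{p_v}Y_vX_l$ and $Y^mX_l=t^{-p\cdot m}X_{l+m}$. By \eqref{eq:binomial},
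\[
E_JX_lE_J^{-1}=\sum_m\qb pmX_{l+m}.
\]
Since $d+h(k+l)=(d+l)+h'(k+l)$, the monomial $X_l$ is also the one attached to $Z^{h'}(d+l,k+l)$. Now apply Proposition \ref{prop:recursion}.
\end{proof}

In Section \ref{sec:closed} we will need the fact that there are no other conserved operators.

\begin{proposition}\label{prop:complete}
If $Q$ is Dynkin, the $H^!_\lambda$ form a basis of the space of conserved elements of $\CD$. In particular, the symbol of such an element is Weyl invariant.
\end{proposition}

\begin{proof}
The symbols of the $H^!_\lambda$ are linearly independent. Let $A\in\CD$ be conserved and nonzero. Choose $\mu$ maximal in the dominance order such that $A(\mu,k)\ne0$ for some $k$. Equation \eqref{eq:conserved} at the weight $\mu+\alpha(l)$ gives $A(\mu,l)=0$ for $l\ne0$, so $A(\mu,0)\ne0$. At the weight $\mu$ it gives $A(\mu-\alpha(l),l)=\qb\mu lA(\mu,0)$. If some $\mu_v$ were negative, this would be nonzero for infinitely many $l$. Hence $\mu$ is dominant.

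Subtracting $A(\mu,0)H^!_\mu$ removes the weight $\mu$ and changes only smaller weights. There are finitely many dominant weights below a given one, so this process ends.
\end{proof}

\subsection{Folding}

Let $a$ be an automorphism of $Q$, acting compatibly on $\Lambda$, such that no arrow joins two vertices of the same orbit. For an orbit $o$ put $\alpha_o=\sum_{v\in o}\alpha_v$, $y_o=\prod_{v\in o}y_v$ and $t_o=t^{|o|}$. The $\alpha_o$ are the simple roots of a symmetrizable Kac--Moody algebra $\underline\g$, and every symmetrizable Cartan matrix arises in this way \cite[Section 14.1]{Lu1}.

If $\lambda,d,k$ are $a$-invariant, then $a$ acts on $Z(d,k)$. Define $\underline H_\lambda$ in the same way as $H^!_\lambda$, summing over invariant $d,k$ and replacing $\dim H^i_!$ by the trace of $a$ on $H^i_!$. Define $\underline\Psi$ in the same way as $\Psi$, summing over invariant $\beta,\gamma$, replacing $(q;q)_\beta$ by $\prod_o(t_o^2;t_o^2)_{\beta_o}$ and $(-ty)^\beta$ by $\prod_o(-t_oy_o)^{\beta_o}$. In finite type $\underline\Psi$ is the Whittaker function of $\underline\g$ \cite[Section 3]{FFJMM}.

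\begin{theorem}\label{thm:folding}
The operators $\underline H_\lambda$ commute, and $\underline H_\lambda$ acts on $\underline\Psi$ by the character of the irreducible $\underline\g$-module of highest weight $\lambda$. In finite type it is the Toda Hamiltonian of this module.
\end{theorem}

\begin{proof}
Define $w_0$ using $a$-equivariant mixed Hodge modules, with the trace of $a$ in place of dimension. The isomorphism $H^i_!\cong V^i$ in Lemma \ref{lem:pure} is equivariant. So are the maps of Lemma \ref{lem:flip} for $J=Q_0$.

The strata $Y_r$ with $r$ not invariant are permuted by $a$ and none is fixed, so they contribute zero. Over an invariant stratum, the cohomology of the fibers is generated by Chern classes of tautological bundles, and $a$ permutes its tensor factors. The graded trace of a cyclic permutation on $H^*(\Gr)^{\otimes|o|}$ is the Poincar\'e polynomial of $\Gr$ evaluated at $t_o$. So the proof of Proposition \ref{prop:recursion} gives \eqref{eq:conserved} for $\underline H_\lambda$, with one binomial coefficient in the variable $t_o$ for each orbit.

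This says that $\underline H_\lambda$ commutes with $\prod_o(-t_oy_o;t_o^2)_\infty^{-1}\,G$, which fixes $\underline\Psi$. The proof of Lemma \ref{lem:eigen} applies without change. The symbol of $\underline H_\lambda$ counts the $a$-invariant components of the Lagrangian fibers. These components form the crystal of the irreducible $\underline\g$-module \cite{Sav}.
\end{proof}

\subsection{Examples}

\begin{example}
Let $Q$ be of type $A_1$, so that $\Lambda=\Z$. For $\lambda=1$ there are three nonempty varieties, all points, and $H^!_1=X(1,0)+X(-1,0)+X(-1,1)$. For $\lambda=2$ we have $Z(1,0)=T^*\mathbb P^1$ and $Z(1,1)\cong Z(2,1)\cong\mathbb P^1$, and the other three nonempty varieties are points. Thus
\[
H^!_2=X(2,0)+1+X(-2,0)+[2]X(0,1)+[2]X(-2,1)+X(-2,2).
\]
By \eqref{eq:torus} this equals $(H^!_1)^2-1$, as the Clebsch--Gordan rule requires.
\end{example}

\begin{example}\label{ex:adjoint}
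Let $Q$ be Dynkin, and write $\mu^\pm_v=\max(\pm\mu_v,0)$. If $\mu=\lambda-\alpha(d)$ is an extremal weight, then $\M(d)$ is a point. Its vector $r$ satisfies $r\ge0$, $r+\mu\ge0$ and $\dim Z(d,r)=-r\cdot(r+\mu)\ge0$, so $r=\mu^-$. By Lemma \ref{lem:flip},
\[
Z(d,k)=\prod_v\Gr(k_v,\mu^-_v),\qquad Z(d+k,k)=\prod_v\Gr(k_v,\mu^+_v).
\]
This determines the Hamiltonians of all minuscule representations.

Now take the adjoint representation of a simple Lie algebra $\g$ of rank $n$. At weight zero, a nonempty variety with $k\ne0$ equals $\prod\Gr(k_v,\beta^+_v)$, where $\beta=\alpha(k)$ is a root. Since $\beta\cdot k=2$, this forces $k\cdot k\le2$. We obtain
\begin{equation}\label{eq:adjoint}
H^!_{\g}=n+[2]\sum_vy_v+\sum_{\text{edges }vw}y_vy_w+\sum_{\mu\text{ a root}}\ \sum_k\qb{\mu^-}kX(\mu,k).
\end{equation}
For $E_8$ this is the first Hamiltonian of the chain.
\end{example}

\section{Closed chains and compactified Jacobians}\label{sec:closed}

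In this section $Q$ and $\Lambda$ are as in Theorem \ref{thm:closed}. Operators act on $\mathbb F[[y]]$, where $\mathbb F$ is the field of rational functions in $t$ and $z$. An element of $\CD$ is still conserved if and only if it satisfies \eqref{eq:conserved}.

\subsection{Conserved operators}

\begin{lemma}\label{lem:closed}
Any two conserved elements of $\CD$ commute.
\end{lemma}

\begin{proof}
The elements of $\CD$ and the operator $B$ are linear over $\mathbb F[[y^\delta]]$. We have $By^\beta=b_\beta y^\beta+\text{higher terms}$, where $b_\beta=1$ exactly when $\beta$ is a multiple of $\delta$. We solve
\[
B\Phi=c\,\Phi,\qquad\Phi=1+\sum_{\beta\notin\Z\delta}\Phi_\beta y^\beta,\qquad c\in1+y^\delta\,\mathbb F[[y^\delta]],
\]
by induction on the degree. The equation at $y^\beta$ determines $\Phi_\beta$ if $\beta\notin\Z\delta$, and a coefficient of $c$ otherwise.

Suppose that $B\Phi'=c\,\Phi'$. Subtract an $\mathbb F[[y^\delta]]$-multiple of $\Phi$ so that no power of $y^\delta$ occurs in $\Phi'$. A lowest term of the remainder would have $b_\beta=1$, so the remainder is zero. Thus each conserved operator multiplies $\Phi$ by an element of $\mathbb F[[y^\delta]]$. The commutator of two of them kills $\Phi$, and it vanishes as in Lemma \ref{lem:eigen}(a).
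\end{proof}

\subsection{Nested compactified Jacobians}

Let $(R,\m)$ be the completed local ring of $\C^2$ at the origin, and let $\rho_v$ be the irreducible representations of $\Gamma$, so that $\dim\rho_v=\delta_v$. Let $\widetilde S$ be the minimal resolution of $\mathrm{Spec}\,R^\Gamma$, with exceptional curves $\mathsf E_1,\dots,\mathsf E_n$. For a representation $V$, let $\mathcal T(V)$ be the pullback of $(R\otimes V)^\Gamma$ to $\widetilde S$ modulo torsion. By the McKay correspondence \cite{GV,AV}, it is a globally generated vector bundle. The degree of $\mathcal T(\rho_v)$ on $\mathsf E_w$ is $1$ if $v=w$ and $0$ otherwise, and $\mathsf E_v\cdot\mathsf E_w=-\Car_{vw}$.

Fix $i\in\{1,\dots,n\}$ and a general equivariant map $\phi:R^{\delta_i}\to R\otimes\rho_i$. The degeneracy divisor $C_i$ of the induced map $\CO_{\widetilde S}^{\delta_i}\to\mathcal T(\rho_i)$ contains no exceptional curve. By its intersection numbers it is a smooth germ $\mathrm{Spec}\,\C[[s]]$ transversal to $\mathsf E_i$.

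The preimage of its generic point in $\mathrm{Spec}\,R$ is a $\Gamma$-torsor $\mathrm{Spec}\,\CK$ over $\C((s))$. Thus $\CK$ is a product of local fields permuted transitively by $\Gamma$. Its ring of integers $\CO$ is the normalization of the image of $R$. Let $\mathfrak r$ be the radical of $\CO$, and let $\mathfrak c$ be the conductor.

A \emph{lattice} is a finitely generated $\Gamma$-stable $R$-submodule $U\subset\CK$ with $\CK U=\CK$. It has depth one, so its minimal equivariant resolution has the form
\begin{equation}\label{eq:resolution}
0\to R\otimes V''\to R\otimes V'\to U\to0,\qquad\dim V''=\dim V'.
\end{equation}
The Koszul complex of $\CK$ is exact and $\Gamma$ acts trivially on $\bigwedge^2\C^2$. Therefore
\begin{equation}\label{eq:tor}
V'=U/\m U,\qquad V''\cong U^+/U,\quad\text{where }U^+=\{u\in\CK:\m u\subset U\}.
\end{equation}
Define the \emph{weight} $\mu(U)$ by $\mu(U)_v=[V':\rho_v]-[V'':\rho_v]$. Since $\mu(U)\cdot\delta=0$, it is an element of $\Lambda$. If $U\subset\widehat U$ and $\widehat U/U$ contains $\rho_v$ with multiplicity $k_v$, then the Koszul resolutions of the $\rho_v$ give $\mu(\widehat U)=\mu(U)+\alpha(k)$.

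\begin{definition}
The \emph{nested compactified Jacobian} $\mathcal J_i(\mu,k)$ parametrizes pairs of lattices $\m\widehat U\subset U\subset\widehat U$ with $\mu(U)=\mu$ and $\widehat U/U\cong\bigoplus\rho_v^{k_v}$, up to simultaneous multiplication by powers of $s$. We put
\[
\widehat H_i=\sum_{\mu,k}t^{-\Delta(\mu,k)}\,w(\mathcal J_i(\mu,k))\,X(\mu,k),
\]
where $\Delta(\mu,k)=(\omega_i,\omega_i)-(\mu,\mu)-\mu\cdot k-k\cdot k$ and $\omega_i$ is the fundamental weight.
\end{definition}

\begin{lemma}\label{lem:lattices}
a) Each $\mathcal J_i(\mu,k)$ is a projective variety, and only finitely many are nonempty.

b) Every lattice satisfies $\mu(U)\le\omega_i$ in the dominance order, and some lattice has weight $\omega_i$.
\end{lemma}

\begin{proof}
a) Let $d(U)\in\Z^{Q_0}$ be the class of $\CO/(\CO\cap U)$ minus the class of $U/(\CO\cap U)$. Then $\mu(U)=\mu(\CO)-\alpha(d(U))$. By the normal basis theorem $\CO/s\CO$ is the regular representation, so $d(sU)=d(U)+\delta$. Since $\delta_0=1$, each lattice has exactly one multiple by a power of $s$ with $d(U)_0=0$.

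The fractional ideal $\CO U$ is $\Gamma$-stable, so it equals $\mathfrak r^N$ for some $N$, and $\mathfrak c\,\mathfrak r^N\subset U\subset\mathfrak r^N$. The condition $d(U)_0=0$ bounds $N$ on both sides. So the normalized lattices $U$, and the lattices $\widehat U\subset U^+$, lie between two fixed lattices. The remaining conditions define a closed subset in a product of Grassmannians.

b) The resolution \eqref{eq:resolution} induces a map $\mathcal T(V'')\to\mathcal T(V')$ of bundles of the same rank. Away from the exceptional curves its cokernel is $\CO_{C_i}$. So the divisor of its determinant is $C_i+\sum_{w\ge1}m_w\mathsf E_w$ with $m_w\ge0$. Intersecting with the curves $\mathsf E_v$ gives $\mu(U)=\omega_i-\sum m_w\alpha_w$.

The cokernel of $\phi$ has depth one. Away from the origin it is an equivariant $\CK$-module of rank one, which is isomorphic to $\CK$ by descent. So it is isomorphic to a lattice, and its weight is $\omega_i$.
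\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $Y_r\subset\mathcal J_i(\mu,0)$ be the locus where $V''\cong\bigoplus\rho_v^{r_v}$. Consider the maps
\[
\mathcal J_i(\mu,l)\longrightarrow\mathcal J_i(\mu,0)\longleftarrow\mathcal J_i(\mu-\alpha(l),l)
\]
that send a pair to $U$ and to $\widehat U$ respectively. By \eqref{eq:tor}, over $Y_r$ they are Grassmannian bundles with fibers $\prod\Gr(l_v,r_v)$ and $\prod\Gr(l_v,r_v+\mu_v)$. Furthermore,
\[
\Delta(\mu,l)=\Delta(\mu,0)-l\cdot(\mu+l),\qquad\Delta(\mu-\alpha(l),l)=\Delta(\mu,0)+l\cdot(\mu-l).
\]
These are the identities \eqref{eq:dims} with $p=\mu$. So the computation in Proposition \ref{prop:recursion} proves \eqref{eq:conserved} for $\widehat H_i$. By Lemma \ref{lem:closed} the $\widehat H_i$ commute.

By \eqref{eq:conserved}, setting $y_0=0$ turns a conserved operator into a conserved operator for the Dynkin quiver, with the same symbol. So the symbols of conserved operators are Weyl invariant by Proposition \ref{prop:complete}. A nonempty variety has nonzero weight polynomial. By Lemma \ref{lem:lattices}(b), the symbol of $\widehat H_i$ is therefore a nonzero multiple of $z^{\omega_i}$ plus lower terms. It follows that these symbols freely generate the ring of Weyl invariants. This proves the statement about $y_0=0$. It also proves algebraic independence: divide a relation by the largest possible power of $y^\delta$ and take its symbol.

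Finally, let $A\in\CD$ be conserved. After subtracting a polynomial in the $\widehat H_i$, we can assume that its symbol is zero. Let $k$ be any minimal vector with $A_k\ne0$. Then \eqref{eq:conserved} gives $A(\mu-\alpha(k),k)=A(\mu,k)$ for all $\mu$. Since $A$ is a finite sum, $\alpha(k)=0$, so $k$ is a positive multiple of $\delta$. Hence $A=y^\delta A'$ with $A'\in\CD$ conserved, and we repeat the argument with $A'$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\Gamma$ be cyclic and $i=1$. The preimage of $C_1$ in the plane is smooth, so the lattices are the powers of $\mathfrak r$. Their weights are the $n+1$ weights of the vector representation. Each weight $\mu$ has one vertex $v(\mu)$ with $\mu_v=-1$, and
\[
\widehat H_1=\sum_\mu\big(1+t^{-1}y_{v(\mu)}\big)T^\mu .
\]
This is the periodic Hamiltonian of \cite{Ru}.
\end{example}

\begin{example}
For $n\ge2$, read formula \eqref{eq:adjoint} on the affine diagram, including the vertex $0$. We claim that the resulting operator is conserved.

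Suppose first that $l_u=0$ for some vertex $u$. Then \eqref{eq:conserved} only involves the operator at $y_u=0$. The remaining vertices define a semisimple subalgebra $\g'\subset\g$, and $\g/\g'$ is a sum of minuscule representations. By Example \ref{ex:adjoint}, the operator at $y_u=0$ is the Toda Hamiltonian of the $\g'$-module $\g$, so the equation holds.

If $l$ has full support, both sides of \eqref{eq:conserved} vanish. Indeed, for a root $\mu$ the right side equals $\qb{\mu^+}l$, and neither $\mu^+$ nor $\mu^-$ has full support. The terms of weight zero involve at most two vertices. In particular, we obtain an explicit Hamiltonian with positive coefficients for the closed $E_8$ chain.
\end{example}

\end{document}
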